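\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\e{{\rm e}}\def\ii{{\rm i}}\def\dd{{\rm d}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\W}{\mathbb W}
\newcommand{\WA}{W_n^{\mathrm A}}
\newcommand{\WB}{W_n^{\mathrm B}}

\title{Transition probabilities for the half-line ASEP by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the contour integral formula of Garbali, Gazi, de Gier, Mead and Wheeler for the transition probability of the half-line asymmetric simple exclusion process with insertion at the boundary. No residues are computed. In the initial condition, the terms containing a reflection cancel by a degree count. The other terms do not feel the boundary, so an absorbing wall may be placed next to the last particle, and the method of images then evaluates them. We also verify directly the formula of the same authors for the probability that the particle number is conserved.
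\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is a system of particles that hop on a one-dimensional lattice and cannot share a site. The coordinate Bethe ansatz gives contour integrals that solve its evolution equation. The difficult step in identifying such an integral with a transition probability is the initial condition, since the unwanted terms do not vanish one at a time.

On $\mathbb Z$, Sch\"utz \cite{Sch} solved the totally asymmetric and the two-particle cases. Tracy and Widom \cite{TW08} solved the general case, checking the initial condition by iterated residues and a pairing of permutations. In \cite{TW13} they treated the closed half-line, using their result on $\mathbb Z$ and a second pairing argument, and in \cite{TW13b} they studied an open boundary. For the half-line with insertion, a formula symmetrised over the initial coordinates comes from \cite{GGMW,GMRW}. Recently Garbali, Gazi, de Gier, Mead and Wheeler \cite{GGGMW} found a formula symmetrised over the final coordinates. Their proof develops a recursion, a factorisation and a residue property of a symmetric rational function. It then uses one residue analysis for the terms with reflections and another for the terms without.

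We show that the second of these problems follows from the first by a symmetry, and that the first is settled by partial fractions. The proof is self-contained. In particular it does not use the formula on $\mathbb Z$, whose initial condition it reproves.

\subsection{The model}
Fix $q>0$ with $q\ne1$, and $\alpha\ge0$. Particles on $\{1,2,\dots\}$ jump one step right at rate $1$ and one step left at rate $q$, provided that the target site exists and is empty. When site $1$ is empty it receives a new particle at rate $\alpha$. Particles are never removed. For $n\geq1$ let
\[
\W_n=\{\nu\in\mathbb Z^n:\nu_1>\dots>\nu_n\ge1\},\qquad \|\nu\|=\nu_1+\dots+\nu_n .
\]
Let $Q$ be the block of the rate matrix indexed by $\W_n$. Its entries are bounded, and each row and column has at most $2n+1$ nonzero entries. The process cannot return to $\W_n$ after leaving it, so the transition probability is
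\[
\mathbb P_t(\mu\to\nu)=\e^{tQ}(\mu,\nu),\qquad \mu,\nu\in\W_n .
\]

\subsection{The transition probability}
Write $s=q^{1/2}$ and, as in \cite{GGGMW},
\begin{gather*}
\phi(k,u)=\frac1{u-s}\left(\frac{s-u}{1-su}\right)^{k-1},\qquad
\lambda(u)=-\frac{(1-q)^2}{(1-su)(1-s/u)},\\
S(u,v)=\frac{u-v}{u-qv},\qquad
K(u)=\frac{(1-u^2)(u-s)}{(1-q-\alpha(1-u/s))(1-su)} .
\end{gather*}
Let $\WB$ be the group of signed permutations and $\WA$ the subgroup of ordinary permutations. They act by $\sigma\cdot F(u_1,\dots,u_n)=F(u_{\sigma_1},\dots,u_{\sigma_n})$, where $u_{-a}=u_a^{-1}$. The main result of \cite{GGGMW} is the following.

\begin{prop}[{\cite[Proposition 1.1]{GGGMW}}]\label{prop:P}
For $\mu,\nu\in\W_n$,
\begin{multline}\label{eq:P}
\mathbb P_t(\mu\to\nu)=(1-q)^ns^{\|\mu\|-\|\nu\|}\e^{-\alpha t}
\oint\frac{\dd u_1}{2\pi\ii u_1}\cdots\oint\frac{\dd u_n}{2\pi\ii u_n}\prod_{i=1}^n\e^{\lambda(u_i)t}\\
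\times\sum_{\sigma\in\WB}\sigma\cdot\Bigg(\prod_{i<j}S(u_i,u_j)S(u_i,u_j^{-1})\prod_{i=1}^nK(u_i)\phi(\nu_i,u_i)\Bigg)
\prod_{i<j}\frac1{S(u_i,u_j)S(u_i,u_j^{-1})}\prod_{i=1}^n\frac{-\phi(\mu_i,u_i^{-1})}{K(u_i)} .
\end{multline}
The contours are small positively oriented loops around $q^{-1/2}$ of well separated sizes, nested in any order. Equivalently, the residues at $u_i=q^{-1/2}$ are taken successively in any order.
\end{prop}

\subsection{Conservation of the particle number}
Let $C_t(\mu)=\sum_{\nu\in\W_n}\mathbb P_t(\mu\to\nu)$ be the probability that no particle enters by time $t$. In \cite{GGGMW} it is computed from \eqref{eq:P} with two summation identities and contours that depend on the signs of $\sigma$. Our proof needs none of these.

\begin{prop}[{\cite[Proposition 1.4]{GGGMW}}]\label{prop:C}
For $\alpha>0$ and $\mu\in\W_n$,
\begin{equation}\label{eq:C}
C_t(\mu)=\alpha^ns^{\|\mu\|-n}\e^{-\alpha t}\oint\frac{\dd u_1}{2\pi\ii u_1}\cdots\oint\frac{\dd u_n}{2\pi\ii u_n}
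\prod_{i<j}S(u_j,u_i)S(u_j^{-1},u_i)\prod_{i=1}^n\e^{\lambda(u_i)t}K(u_i^{-1})\phi(\mu_i,u_i^{-1}).
\end{equation}
Each contour consists of small positively oriented loops around $q^{-1/2}$ and $0$. As in \cite[Section 4]{GGGMW}, the integrations are performed in order of increasing $i$, so the loops for $u_1$ are innermost.
\end{prop}

\subsection{Outline and attribution}
Section \ref{sec:Psi} changes variables and records the evolution equation. Proposition \ref{prop:P} is proved in Section \ref{sec:P}, and Proposition \ref{prop:C} is proved independently in Section \ref{sec:C}.

Up to scaling and inversion, our variables are those of \cite{TW08,TW13}. Section \ref{sec:evol} is the standard Bethe ansatz with a boundary \cite{Gau,ABBBQ}. The vanishing of the reflected terms is also a step in \cite{TW13,GGGMW}. In Lemma \ref{lem:refl} we borrow the choice of the innermost inverted variable from \cite[Lemma 3.1]{GGGMW}, and the use of antisymmetry at coinciding variables from \cite{TW08}. The method of images is classical; see \cite{GZ} for free walks in a Weyl chamber. Its use in Lemma \ref{lem:line}, to deduce the identity on $\mathbb Z$ from the cancellation on the half-line, appears to be new. Section \ref{sec:C} follows the approach to nested contour integrals of \cite{BCS,BC}, and the vanishing of the residue there is the mechanism of \cite[Lemma 3.1]{TW08}.

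\section{The Laurent polynomial $\Psi_\nu(z_1,\dots,z_n)$}\label{sec:Psi}

\subsection{Change of variables}
Put $b=s+s^{-1}$ and $\kappa=(q+\alpha)/s$, and substitute
\[
u=\frac{1-sz}{s-z},\qquad v=\frac{1-sw}{s-w}.
\]
Then $u=q^{-1/2}$ and $u=0$ correspond to $z=0$ and $z=1/s$, and $u\mapsto u^{-1}$ corresponds to $z\mapsto z^{-1}$. Direct substitution gives
\begin{equation}\label{eq:dict}
\begin{gathered}
\lambda(u)=\Lambda(z):=s(z+z^{-1}-b),\qquad
\frac{\dd u}{u}=\frac{(1-q)\,\dd z}{(1-sz)(s-z)},\qquad
S(u,v)=\frac{z-w}{s(1+zw-bw)},\\
\phi(k,u)=\frac{s-z}{1-q}\,z^{1-k},\qquad
K(u)\phi(k,u)=\frac{z-z^{-1}}{(1-q)(z-\kappa)}\,z^{1-k}.
\end{gathered}
\end{equation}
Define $h(z,w)=z(z^{-1}+w-b)(z^{-1}+w^{-1}-b)$. It is invariant under $w\mapsto w^{-1}$, and
\begin{equation}\label{eq:h}
h(z,w)=\frac{(1+zw-bz)(z+w-bzw)}{zw},\qquad
h(z^{-1},w)=\frac{(1+zw-bw)(z+w-b)}{zw}.
\end{equation}
We write $z^{\mu-1}=\prod_iz_i^{\mu_i-1}$ and so on, and $\sgn\sigma$ for the determinant of the signed permutation matrix of $\sigma$. For $\nu\in\mathbb Z^n$ set
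\[
N(z)=\prod_{i=1}^n(z_i^{-1}-\kappa)\prod_{i<j}h(z_i,z_j),\qquad
\Psi_\nu(z)=\sum_{\sigma\in\WB}\sgn(\sigma)\,\sigma\cdot\big(z^{1-\nu}N\big),\qquad
E(z)=\sum_{i=1}^n\Lambda(z_i)-\alpha .
\]
Fix $\varrho>0$ with $\varrho(1+b+\kappa)\le\frac14$, and radii $r_1,\dots,r_n\le\varrho$, in any order, any two of which differ by a factor of at least $2$. Let $\langle F\rangle$ be the integral of $F\prod_i\dd z_i/(2\pi\ii z_i)$ over the torus $|z_i|=r_i$, that is, the constant term of the Laurent expansion of $F$ there.

\begin{lemma}\label{lem:change}
The right-hand side of \eqref{eq:P} equals $s^{\|\mu\|-\|\nu\|}G_t(\mu,\nu)$, where
\[
G_t(\mu,\nu)=\big\langle\e^{tE}z^{\mu-1}\Psi_\nu/N\big\rangle .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dict},
\[
S(u,v)S(u,v^{-1})=\frac{z+z^{-1}-w-w^{-1}}{q\,h(z^{-1},w)},\qquad
-(1-q)\phi(1,u)\phi(k,u^{-1})\frac{\dd u}u=z^{k-1}\frac{\dd z}z .
\]
So the expression on which $\sigma$ acts in \eqref{eq:P} is $z^{1-\nu}N\,Y$, where $Y$ is a constant multiple of
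\[
\frac{\prod_i(z_i-z_i^{-1})\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})}{N(z)N(z^{-1})}.
\]
The last two products in \eqref{eq:P}, together with $(1-q)^n\prod_i\dd u_i/u_i$, give $z^{\mu-1}(NY)^{-1}\prod_i\dd z_i/z_i$. Since $h(z,w)h(z^{-1},w)=\prod_{\pm,\pm}(z^{\pm1}+w^{\pm1}-b)$, the product $N(z)N(z^{-1})$ is $\WB$-invariant. Hence $\sigma\cdot Y=\sgn(\sigma)Y$, and $Y$ cancels.
\end{proof}

For $|z|,|w|\le\varrho$, the only factor in the numerators of \eqref{eq:h} that can vanish is
\begin{equation}\label{eq:star}
z+w-bzw=(1-bw)(z-w^*),\qquad w^*:=-\frac{w}{1-bw}.
\end{equation}
The map $w\mapsto w^*$ is an involution, and $|w^*|\le\frac43|w|$ in this range. So \eqref{eq:star} is nonzero when one of $|z|,|w|$ is positive and at least twice the other. The zeros of $h(z,\cdot)$ are $z^*$ and $1/z^*$.

\subsection{Boundary conditions}
Let $H(\mu,\nu)=s^{\|\nu\|-\|\mu\|}Q(\mu,\nu)$. This matrix is symmetric, since every allowed jump has weight $s$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$.

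\begin{lemma}\label{lem:bc}
Let $g_t(\nu)$, $\nu\in\mathbb Z^n$, be entire functions of $t$ such that, for $\nu\in\W_n$,
\begin{align}
\partial_tg_t(\nu)&=s\sum_{i=1}^n\big[g_t(\nu-e_i)+g_t(\nu+e_i)-b\,g_t(\nu)\big]-\alpha g_t(\nu),\label{eq:free}\\
0&=g_t(\nu-e_i)+g_t(\nu+e_{i+1})-b\,g_t(\nu)\qquad\text{if }\nu_i=\nu_{i+1}+1,\label{eq:excl}\\
0&=g_t(\nu-e_n)-\kappa\,g_t(\nu)\qquad\text{if }\nu_n=1.\label{eq:wall}
\end{align}
Then $g_t=\sum_{k\ge0}t^kH^kg_0/k!$ on $\W_n$.
\end{lemma}

\begin{proof}
To obtain $(Hg_t)(\nu)$ from the right-hand side of \eqref{eq:free}, remove the blocked moves. Because $sb=1+q$ and $s\kappa=q+\alpha$, this subtracts $s$ times \eqref{eq:excl} for each adjacent pair, and $s$ times \eqref{eq:wall} if site $1$ is occupied. Thus $\partial_tg_t=Hg_t$ on $\W_n$. Each row of $H$ has finite support, so the $k$th derivative at $t=0$ is $H^kg_0$.
\end{proof}

\section{Proof of Proposition \ref{prop:P}: The transition probability}\label{sec:P}

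By Lemmas \ref{lem:change} and \ref{lem:bc} and the symmetry of $H$, it suffices to show that $\nu\mapsto G_t(\mu,\nu)$ satisfies \eqref{eq:free}--\eqref{eq:wall}, and that $G_0(\mu,\nu)=\delta_{\mu,\nu}$ for $\mu,\nu\in\W_n$.

\subsection{The evolution equation}\label{sec:evol}
Replacing $\nu$ by $\nu\pm e_i$ multiplies $z^{1-\nu}$ by $z_i^{\mp1}$. Since $E$ is $\WB$-invariant, this gives \eqref{eq:free}. The combinations \eqref{eq:excl} and \eqref{eq:wall} replace $\Psi_\nu$ by the antisymmetrisations over $\WB$ of
\[
z^{1-\nu}z_{i+1}^{-1}(1+z_iz_{i+1}-bz_{i+1})N\qquad\text{and}\qquad z^{1-\nu}(z_n-\kappa)N .
\]
When $\nu_i=\nu_{i+1}+1$, the first is symmetric in $z_i,z_{i+1}$ by \eqref{eq:h}. When $\nu_n=1$, the second is invariant under $z_n\mapsto z_n^{-1}$. So both antisymmetrisations vanish.

\subsection{The initial condition}
In this subsection $\kappa\ge0$ is a free parameter. We have
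\[
G_0(\mu,\nu)=\sum_{\sigma\in\WB}\langle T_\sigma\rangle,\qquad
T_\sigma=\sgn(\sigma)\,z^{\mu-1}\,\frac{\sigma\cdot(z^{1-\nu}N)}{N}.
\]
Say that $z_a$ \emph{stands in position} $i$ if $\sigma_i=\pm a$, and that it is \emph{inverted} if $\sigma_i=-a$. By \eqref{eq:h}, $T_\sigma$ is a function holomorphic on $|z_1|,\dots,|z_n|\le\varrho$, multiplied by the following factors:
\begin{enumerate}
\item[(a)] $z_a^{\mu_a-\nu_i}$, if $z_a$ stands in position $i$ and is not inverted;
\item[(b)] $z_a^{\mu_a+\nu_i-1}(z_a-\kappa)$, if $z_a$ stands in position $i$ and is inverted;
\item[(c)] $(z_a-z_l^*)^{-1}$, if $z_a$ is inverted and $z_l$ stands in a later position.
\end{enumerate}

\begin{lemma}\label{lem:refl}
Let $\nu\in\W_n$ and $\mu_1>\dots>\mu_n$. Suppose that $\mu_n\ge1$, or that $\mu_n=0$ and $\kappa=0$. Then
\[
\sum_{\sigma\in\WB\setminus\WA}\langle T_\sigma\rangle=0 .
\]
\end{lemma}

\begin{proof}
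Given $\sigma\notin\WA$, let $z_a$ be the inverted variable of smallest radius, and let $i$ be its position. Let $B$ be the set of $l$ such that $r_l<r_a$ and $z_l$ stands in a position after $i$. No $z_l$ with $l\in B$ is inverted. Permuting these variables among their positions preserves $a$, $i$ and $B$, and so divides $\WB\setminus\WA$ into classes. Let $J$ be the sum of $T_\sigma$ over one class. We show that $\langle J\rangle=0$.

Freeze all variables except $z_a$ and the $z_l$, $l\in B$, on their circles. Below, $f$ and $f_l$ denote functions holomorphic on the polydisc $|z_a|\le r_a$, $|z_l|\le r_l$. Consider a factor (c) that links a frozen variable to an unfrozen one. By the choice of $a$ and $B$, the frozen variable has the larger radius, so this factor is holomorphic on the polydisc. Also $\nu_j\le\nu_i-1$ for $j>i$. Therefore
\[
J=f\cdot z_a^{\mu_a+\nu_i-1}(z_a-\kappa)\prod_{l\in B}\frac{z_l^{\mu_l-\nu_i+1}}{z_a-z_l^*}.
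\]
If $B$ is empty, $J$ is holomorphic in $z_a$ and vanishes at $z_a=0$, so $\langle J\rangle=0$.

Suppose that $B$ is not empty. The Laurent polynomial $z^{1-\mu}NJ$ is antisymmetric in the $z_l$, $l\in B$, and $N$ does not vanish identically on $z_l=z_m$. Hence $f$ vanishes on each of these hyperplanes, and so is divisible by $\prod_{l<m}(z_l^*-z_m^*)$, the product being over $B$. This clears the denominators $z_l^*-z_m^*$ in the partial fraction expansion
\[
\prod_{l\in B}\frac1{z_a-z_l^*}=\sum_{l\in B}\frac1{z_a-z_l^*}\prod_{m\in B\setminus\{l\}}\frac1{z_l^*-z_m^*},
\]
and leaves
\[
J=\sum_{l\in B}f_l\cdot\frac{z_a^{\mu_a+\nu_i-1}(z_a-\kappa)}{z_a-z_l^*}\prod_{m\in B}z_m^{\mu_m-\nu_i+1}.
\]
On the torus, $(z_a-z_l^*)^{-1}=\sum_{k\ge0}(z_l^*)^kz_a^{-k-1}$. So every monomial in the expansion of the $l$th summand has total degree in $(z_a,z_l)$ at least
\[
(\mu_a+\nu_i-1)+(\mu_l-\nu_i+1)-1=\mu_a+\mu_l-1\ge2\mu_n ,
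\]
and at least $2\mu_n+1$ if $\kappa=0$. Under either hypothesis this is positive, so there is no constant term.
\end{proof}

It remains to evaluate the sum over $\WA$. Put $M=\prod_{i<j}(1+z_iz_j-bz_i)$. Since $N/M$ is symmetric, this sum is
\[
D(\mu,\nu):=\sum_{\sigma\in\WA}\langle T_\sigma\rangle
=\sum_{\sigma\in\WA}\sgn(\sigma)\Big\langle z^{\mu}\,\frac{\sigma\cdot(z^{-\nu}M)}{M}\Big\rangle .
\]
It does not depend on $\kappa$. It does not depend on the radii, as $M$ has no zeros for $|z_i|\le\varrho$. It is also unchanged when one integer is added to all the $\mu_i$ and $\nu_i$. We may therefore move the wall, and choose its type, as we please.

\begin{lemma}\label{lem:line}
For strictly decreasing $\mu,\nu\in\mathbb Z^n$ we have $D(\mu,\nu)=\delta_{\mu,\nu}$.
\end{lemma}

\begin{proof}
Suppose first that $\mu_n<\nu_n$. Translate so that $\mu_n=0$; then $\nu\in\W_n$. Choose $\kappa=0$, which by \eqref{eq:wall} is an absorbing wall at site $0$, and make $r_n$ the largest radius. Lemma \ref{lem:refl} allows us to put the reflected terms back:
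\[
D(\mu,\nu)=\Big\langle\Psi_\nu\,\frac{z_1^{\mu_1}\cdots z_{n-1}^{\mu_{n-1}}}{\prod_{i<j}h(z_i,z_j)}\Big\rangle .
\]
Under $z_n\mapsto z_n^{-1}$ the fraction is invariant and $\Psi_\nu$ changes sign. Apart from $0$ and $\infty$, the only possible poles in $z_n$ are $z_j^*$ and $1/z_j^*$ for $j<n$, and $|z_j^*|<r_n$. So the $z_n$ contour can be expanded to the unit circle, where the integral vanishes by this sign change.

Suppose next that $\mu_n\ge\nu_n$. If $\sigma_n=a$, then $T_\sigma$ is $z_a^{\mu_a-\nu_n}$ times a function holomorphic in $z_a$. Hence $\langle T_\sigma\rangle=0$ unless $a=n$ and $\mu_n=\nu_n$. When $\sigma_n=n$, the factors involving $z_n$ cancel from $(\sigma\cdot M)/M$. Thus
\[
D(\mu,\nu)=\delta_{\mu_n,\nu_n}\,D\big((\mu_1,\dots,\mu_{n-1}),(\nu_1,\dots,\nu_{n-1})\big),
\]
and the lemma follows by induction on $n$, the empty case being $1$.
\end{proof}

For $\mu,\nu\in\W_n$, Lemmas \ref{lem:refl} and \ref{lem:line} give $G_0(\mu,\nu)=D(\mu,\nu)=\delta_{\mu,\nu}$, whatever the order of the radii. This proves Proposition \ref{prop:P}.\qed

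\section{Proof of Proposition \ref{prop:C}: Conservation of the particle number}\label{sec:C}

By \eqref{eq:dict}, the right-hand side of \eqref{eq:C} is $s^{\|\mu\|}g_t(\mu)$, where
\begin{gather*}
g_t(\mu)=s^{-n}\oint_{\Gamma_1}\frac{\dd z_1}{2\pi\ii}\cdots\oint_{\Gamma_n}\frac{\dd z_n}{2\pi\ii}\,
\e^{tE}z^{\mu-1}\prod_{i=1}^np(z_i)\prod_{i<j}R(z_i,z_j),\\
p(z)=\frac{\alpha(1-z^2)}{(1-\kappa z)(1-sz)(s-z)},\qquad
R(z,w)=\frac{(w-z)(1-zw)}{q(1+zw-bz)(z+w-bzw)} .
\end{gather*}
Here $\Gamma_i$ consists of the circles of radius $r_i$ about $0$ and $1/s$, with $r_1\ll\dots\ll r_n\ll1$. Equation \eqref{eq:free} is immediate. We check that $g_0(\mu)=s^{-\|\mu\|}$ on $\W_n$, and that \eqref{eq:excl} and \eqref{eq:wall} hold. Lemma \ref{lem:bc} then gives
\[
s^{\|\mu\|}g_t(\mu)=\sum_{k\ge0}\frac{t^k}{k!}\sum_{\nu\in\W_n}Q^k(\mu,\nu)=C_t(\mu).
\]

The function $R(z,w)$ is invariant under $w\mapsto w^{-1}$, with poles at $w=z^*$ and $w=1/z^*$. Note that $0^*=0$ and $(1/s)^*=s$. So for $i<j$, with the other variable on its contour, $\Gamma_j$ encloses exactly one of $z_i^*$ and $1/z_i^*$, while $\Gamma_i$ encloses no pole of $R(\cdot,z_j)$.

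\subsection{The initial condition}
At $t=0$ the only pole inside $\Gamma_1$ is $z_1=1/s$. There $p$ has residue $1$, and $R(1/s,w)=1$ identically. So the $z_1$ integral gives $s^{1-\mu_1}$ times the integrand for $n-1$ particles. Repeating this gives $g_0(\mu)=s^{-\|\mu\|}$.

\subsection{The boundary conditions}
Let $\mu_n=1$. In the combination \eqref{eq:wall}, the variable $z=z_n$ enters through the form
\[
\frac{\alpha(z^{-1}-z)}{\Lambda(z)}\,\e^{t\Lambda(z)}\prod_{j<n}R(z_j,z)\,\frac{\dd z}{z},
\]
which is invariant under $z\mapsto z^{-1}$. Its singularities lie in the reciprocal pairs $\{0,\infty\}$, $\{s,1/s\}$ and $\{z_j^*,1/z_j^*\}$, and $\Gamma_n$ encloses one point of each pair. The integral over $\Gamma_n$ is therefore half the sum of all residues on the sphere, which is zero.

Now let $\mu_i=\mu_{i+1}+1$, and write $z=z_i$, $w=z_{i+1}$. In the combination \eqref{eq:excl}, the factor $1+zw-bz$ cancels, and $z,w$ enter through
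\[
\frac{(w-z)(1-zw)}{z+w-bzw}\,f(z)f(w),\qquad
f(z)=\e^{t\Lambda(z)}z^{\mu_{i+1}-1}p(z)\prod_{k<i}R(z_k,z)\prod_{k>i+1}R(z,z_k).
\]
This is antisymmetric in $z,w$, so it suffices to show that exchanging the two contours does not change the integral. The exchange crosses only the pole $w=z^*$, with $z$ on the circle $|z|=r_i$. The residue is $f(z)f(z^*)$ times a function holomorphic for $|z|\le r_i$.

The product $f(z)f(z^*)$ is holomorphic in this disc too. Indeed, $1/z+1/z^*=b$, so $\Lambda(z)+\Lambda(z^*)=s(z+z^*-b)$ is regular at $0$. The only other possible poles come from $R(z_k,z)R(z_k,z^*)$ with $k<i$ and $z_k$ near $0$. The first factor has a simple pole at $z=z_k^*$ and a zero at $z=z_k$, and for the second factor these points are interchanged, so the poles cancel. The residue thus integrates to zero. This proves \eqref{eq:excl}, and with it Proposition \ref{prop:C}.\qed

\begin{thebibliography}{99}
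\bibitem{ABBBQ} F.~C. Alcaraz, M.~N. Barber, M.~T. Batchelor, R.~J. Baxter and G.~R.~W. Quispel, Surface exponents of the quantum XXZ, Ashkin--Teller and Potts models, \emph{J. Phys. A} \textbf{20} (1987), 6397--6409.
\bibitem{BC} G. Barraquand and I. Corwin, Markov duality and Bethe ansatz formula for half-line open ASEP, arXiv:2212.07349.
\bibitem{BCS} A. Borodin, I. Corwin and T. Sasamoto, From duality to determinants for $q$-TASEP and ASEP, \emph{Ann. Probab.} \textbf{42} (2014), 2314--2382.
\bibitem{GGGMW} A. Garbali, C. Gazi, J. de Gier, W. Mead and M. Wheeler, On transition probabilities for the ASEP on the half-line, arXiv:2611.12258.
\bibitem{GGMW} A. Garbali, J. de Gier, W. Mead and M. Wheeler, Symmetric functions from the six-vertex model in half-space, arXiv:2312.14348.
\bibitem{Gau} M. Gaudin, Boundary energy of a Bose gas in one dimension, \emph{Phys. Rev. A} \textbf{4} (1971), 386--394.
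\bibitem{GZ} I.~M. Gessel and D. Zeilberger, Random walk in a Weyl chamber, \emph{Proc. Amer. Math. Soc.} \textbf{115} (1992), 27--31.
\bibitem{GMRW} J. de Gier, W. Mead, D. Remenik and M. Wheeler, Pfaffian transition probability and correlation kernel of TASEP in half-space, arXiv:2512.02286.
\bibitem{Sch} G.~M. Sch\"utz, Exact solution of the master equation for the asymmetric exclusion process, \emph{J. Stat. Phys.} \textbf{88} (1997), 427--445.
\bibitem{TW08} C.~A. Tracy and H. Widom, Integral formulas for the asymmetric simple exclusion process, \emph{Comm. Math. Phys.} \textbf{279} (2008), 815--844; erratum, \textbf{304} (2011), 875--878; corrected version, arXiv:0704.2633.
\bibitem{TW13} C.~A. Tracy and H. Widom, The Bose gas and asymmetric simple exclusion process on the half-line, \emph{J. Stat. Phys.} \textbf{150} (2013), 1--12; arXiv:1205.4054.
\bibitem{TW13b} C.~A. Tracy and H. Widom, The asymmetric simple exclusion process with an open boundary, arXiv:1304.0800.
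\end{thebibliography}

\end{document}
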